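# A short proof of the discrete Bryant representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertrich-Jeromin represented discrete cmc-1 ("horospherical") nets in hyperbolic space by discrete holomorphic data, and identified them with the Calapso transforms of discrete minimal nets. We give a short, self-contained proof. The cross ratios of the represented net are read off from one entry of the matrix in Bryant's equation. Neither the hexahedron lemma nor its gauge-theoretic replacement is needed.

## 1. Known proofs and what is new

The main result of [1] is a discrete version of Bryant's representation [2]. It consists of the two theorems and the lemma of [1, §4], which are collected in the Theorem below. One solves a linear difference equation for a matrix function $T$ and fixes a point $p$. The main task is to show that $Tp$ and $T^{-1}p$ are isothermic nets.

There are three earlier approaches.

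* **The original proof [1].** For $T^{-1}p$ it passes through a Riccati equation to the hexahedron lemma, quoted from [3]. For $Tp$ it uses the Goursat transformation and a permutability theorem. The latter rests on a second, gauge-equivalent linear system and on the group law for Calapso transformations.
* **Gauge theory [4–6].** This is the shortest earlier route I know, and it remains the framework of recent work [7]. One proves that a net is isothermic if and only if a whole pencil of connections is flat. One then shows that the pencil of $T^{-1}p$ is a parameter-dependent gauge transform of the original pencil [5, Lemma 4.7, Theorems 4.14 and 4.16]. Horospherical nets are treated in [4] through linear conserved quantities.
* **Minkowski space [8, 9].** The representation is rewritten with Hermitian matrices in [8]. In [9] it is derived, along with other representations, from $\Omega$-duality, using Moutard lifts and the flat pencil.

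**What is new** is the proof, not the theorem. Move $p$ to $\infty$. The cross ratios of $T\infty$ are then, by definition, alternating products of the lower left entries of the matrices $T_u^{-1}T_v$. The difference equation prescribes these entries: up to real factors, they are the inverse edges of the given net. This settles $Tp$, and the same statement applied to $T^{-1}$ settles $T^{-1}p$. To my knowledge this argument has not been used before.

The representation formulas and their converse thus follow from two short lemmas on $2\times2$ matrices. We need no consistency theorem on a cube, no converse to flatness, no parameter-dependent gauge and no light cone model. No result on isothermic nets is assumed.

Several ingredients are old and are proved again here. The cross ratio formula (1), the first identity in (5) and the matrix $G$ of Lemma 3 come from [1]. Defining the edge matrices by their eigenlines follows [4, 5], and the product in Lemma 1 is a coordinate form of [5, Lemma 4.7]. The discrete Christoffel transform is due to Bobenko and Pinkall [10]. Inverting the frame is the duality of Umehara and Yamada [11].

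## 2. Definitions and statement

### Points and cross ratios

Let $\mathbb{HP}^1=\mathbb H\cup\{\infty\}$ be the space of right lines in $\mathbb H^2$. The group $GL_2(\mathbb H)$ acts on it by Möbius transformations. A point is represented by a column spanning it, and also by a nonzero row annihilating it. Put
$$|y\rangle=\binom y1,\qquad \langle y|=(1,-y),\qquad |\infty\rangle=\binom10,\qquad \langle\infty|=(0,1).$$
For finite $x,y$ we have $\langle x|y\rangle=y-x$ and $\langle\infty|y\rangle=\langle y|\infty\rangle=1$. The point $My$ is represented by $M|y\rangle$ and by $\langle y|M^{-1}$.

Given points $y_u$, choose representatives, and let $e_{uv}$ be the row of $y_u$ times the column of $y_v$. It vanishes exactly when $y_u=y_v$. The cross ratio is
$$[y_1,y_2,y_3,y_4]=e_{12}\,e_{32}^{-1}\,e_{34}\,e_{14}^{-1}.\tag{1}$$
Changing the representatives replaces $e_{uv}$ by $\alpha_ue_{uv}\beta_v$, which conjugates (1) by $\alpha_1$. So a real cross ratio is well defined and Möbius invariant.

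### Isothermic nets

An edge $uv$ of $\mathbb Z^2$ is *forward* if $v-u$ is $(1,0)$ or $(0,1)$. Write $dy_{uv}=y_v-y_u$. Number the vertices $u,\ u+(1,0),\ u+(1,1),\ u+(0,1)$ of a face as $1,2,3,4$.

A *net* is a map $y:\mathbb Z^2\to\mathbb{HP}^1$ with $y_u\ne y_v$ on edges and $y_2\ne y_4$ on faces. This is the regularity condition of [1], read in a generic affine chart.

A net $g$ is *isothermic* if there are nonzero real *labels* $a_{uv}=a_{vu}$, equal on opposite edges of each face, such that
$$[g_1,g_2,g_3,g_4]=a/b,\qquad\text{where } a=a_{12},\ b=a_{14}.$$
We regard the labels as part of the data. Since $y_2=y_4$ forces cross ratio $1$, the condition $y_2\ne y_4$ needs checking only on faces with $a=b$.

### Frames

A real number $\lambda$ is *admissible* if $\lambda\neq0$ and $\lambda a_{uv}\ne1$ on every edge. For such $\lambda$, define the *edge matrix* $L_{uv}\in GL_2(\mathbb H)$ by
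$$L_{uv}=1-\lambda a_{uv}\ \text{ on the line } g_u,\qquad L_{uv}=1\ \text{ on the line } g_v.\tag{2}$$
Thus $L_{uv}L_{vu}=1-\lambda a_{uv}$. If $g_u$ and $g_v$ are finite, evaluating on $|g_u\rangle$ and $|g_v\rangle$ gives
$$L_{uv}=1+\lambda\,|g_u\rangle\,\omega_{uv}\,\langle g_v|,\qquad \omega_{uv}=a_{uv}\,dg_{uv}^{-1}.\tag{3}$$
These are the matrices of system (T) in [1]. If instead $g_u=\infty$, then $L_{uv}$ acts as the real homothety
$$y\mapsto g_v+(1-\lambda a_{uv})(y-g_v).\tag{4}$$

A *$\lambda$-frame* of $g$ is a map $T:\mathbb Z^2\to GL_2(\mathbb H)$ with $T_v=T_uL_{uv}$ on forward edges. It is unique up to a constant left factor, and is *normalized* if $T_{(0,0)}=1$. By (2), frames are Möbius equivariant: $MTM^{-1}$ is a $\lambda$-frame of $Mg$.

The following notions are those of [1].

* The map $Tg$ is a *Calapso transform* ($T$-transform) of $g$ with parameter $\lambda$.
* A net $\hat g$ with $T\hat g$ constant is a *Darboux transform* of $g$ with parameter $\lambda$.
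* For finite $g$, a map $h$ with $dh=\omega$ is a *Christoffel transform* of $g$.
* A *minimal net* is a Christoffel transform of an isothermic net in the unit sphere of $\operatorname{Im}\mathbb H$, called its *Gauss map*.
* Put $S^3=\operatorname{Im}\mathbb H\cup\{\infty\}$ and $\Sigma=\mathbb C\mathbf j\cup\{\infty\}$. An isothermic net in $S^3\setminus\Sigma$ is *horospherical* if it is a Darboux transform of an isothermic net in $\Sigma$, called its *hyperbolic Gauss map*.

### The theorem

For a complex isothermic net $g$ with Christoffel transform $h$, the frame equation is the discrete Bryant equation, system (H) of [1]:
$$\tau_v=\tau_u\left(1+\lambda\,dh_{uv}\begin{pmatrix}g_u&-g_ug_v\\ 1&-g_v\end{pmatrix}\right).$$
Let $J=\operatorname{diag}(1,\mathbf j)$, so that $J^{-1}$ acts by $y\mapsto y\mathbf j$.

**Theorem** (Hertrich-Jeromin). *Let $g:\mathbb Z^2\to\mathbb C\cup\{\infty\}$ be isothermic and let $\lambda$ be admissible. Then $g$ has a normalized $\lambda$-frame $\tau$. Put $T=J^{-1}\tau J$, and let $p\in S^3\setminus\Sigma$.*

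**(a)** *$f=Tp$ is a horospherical net with hyperbolic Gauss map $(\tau g)\mathbf j$.*

**(b)** *$f^\sharp=T^{-1}p$ is a horospherical net with hyperbolic Gauss map $g\mathbf j$.*

**(c)** *The substitution $(g,\lambda,\tau)\mapsto(\tau g,-\lambda,\tau^{-1})$ exchanges the two constructions. Every horospherical net arises from each of them.*

**(d)** *For $p=\mathbf i$, the net $f$ is a Calapso transform, with parameter $\lambda$, of the minimal net with Gauss map $\mathbf i(\mathbf i+g\mathbf j)(\mathbf i-g\mathbf j)^{-1}$. Up to Möbius transformations, the horospherical nets are exactly the Calapso transforms of minimal nets.*

Admissibility is also needed in [1]: $\lambda a_{uv}=1$ makes the system singular, and $\lambda=0$ makes $f$ and $f^\sharp$ constant. We allow the value $\infty$ for $g$ so that (c) holds exactly. As $g$ takes only countably many values, a hyperbolic isometry makes it finite.

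Part (a) is stated in [1] for $p=\mathbf i$, and part (b) with $-\lambda$ in place of $\lambda$. The arXiv text prints the formula in (b) without the right-hand factor $J$. This is a misprint: $p=\mathbf i$ would then give the initial point $\mathbf k\in\Sigma$.

## 3. Proof of the representation

**Lemma 1.** *An isothermic net $g$ has a $\lambda$-frame for every admissible $\lambda$. The normalized frame preserves every sphere containing $g$. If $g$ is finite, it has a Christoffel transform $h$, and $h$ is isothermic with the same labels.*

*Proof.* Fix a face. By a Möbius transformation, move the three distinct points $g_1,g_2,g_4$ to $a,0,\infty$. The cross ratio (1) becomes $a\,g_3^{-1}$, so $g_3=b$. Now (2) gives
$$L_{12}L_{23}=\begin{pmatrix}1-\lambda a&0\\-\lambda&1\end{pmatrix}\begin{pmatrix}1&0\\ \lambda&1-\lambda b\end{pmatrix},\qquad
L_{14}L_{43}=\begin{pmatrix}1&-\lambda ab\\0&1-\lambda b\end{pmatrix}\begin{pmatrix}1-\lambda a&\lambda ab\\0&1\end{pmatrix}.$$
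Both products equal $\operatorname{diag}(1-\lambda a,\,1-\lambda b)$. So the frame equation is compatible on every face, and frames exist.

In a chart with $g_u=\infty$, a sphere through $g_u$ and $g_v$ is an affine subspace through $g_v$, which the homothety (4) preserves. Hence all edge matrices, and so the normalized frame, preserve every sphere containing $g$.

Now let $g$ be finite, and insert (3) into $L_{12}L_{23}=L_{14}L_{43}$. The quadratic terms vanish because $\langle y|y\rangle=0$. The lower left entries give $\omega_{12}+\omega_{23}=\omega_{14}+\omega_{43}$, so $h$ exists. Its edges are nonzero, and its cross ratio is
$$\frac{a^2}{b^2}\;dg_{21}^{-1}\,dg_{23}\,dg_{43}^{-1}\,dg_{41}.$$
The product of the four edges is conjugate to $[g_4,g_1,g_2,g_3]=[\infty,a,0,b]=b/a$. So $h$ has cross ratio $a/b$. If $a=b$, then $h_2-h_4=a(dg_{12}^{-1}-dg_{14}^{-1})\ne0$. ∎

The next lemma is the key step.

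**Lemma 2.** *Let $T$ be a $\lambda$-frame of an isothermic net $g$, and let $p\in\mathbb{HP}^1$ not be a value of $g$. Then $Tg$ and $Tp$ are isothermic nets with labels*
$$\tilde a_{uv}=\frac{a_{uv}}{1-\lambda a_{uv}},$$
*and $T^{-1}$ is a $(-\lambda)$-frame of $Tg$.*

*Proof.* By equivariance we may assume $p=\infty$. Then $g$ is finite; let $h$ be its Christoffel transform. We have $T_u^{-1}T_v=c_{uv}L_{uv}$, where $c_{uv}=1$ on forward edges and $c_{uv}=(1-\lambda a_{uv})^{-1}$ on backward edges. By (3),
$$\langle g_u|\,T_u^{-1}T_v\,|g_v\rangle=c_{uv}\,dg_{uv},\qquad
\langle\infty|\,T_u^{-1}T_v\,|\infty\rangle=\lambda\,c_{uv}\,dh_{uv}.\tag{5}$$
The left sides are the quantities $e_{uv}$ of $Tg$ and of $T\infty$. They are nonzero, so adjacent vertices have distinct images. Both $g$ and $h$ have cross ratio $a/b$, and the $c_{uv}$ are real. So by (1), both $Tg$ and $T\infty$ have cross ratio
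$$\frac{c_{12}\,c_{34}}{c_{32}\,c_{14}}\cdot\frac ab=\frac{1-\lambda b}{1-\lambda a}\cdot\frac ab=\frac{\tilde a_{12}}{\tilde a_{14}}.$$

On a face with $a=b$ we must also compare the vertices $2$ and $4$. First, $T_2g_2=T_1g_2\ne T_1g_4=T_4g_4$. Next, in a chart with $g_1=\infty$, the maps $L_{12}$ and $L_{14}$ are homotheties with the same ratio $1-\lambda a\neq1$ and different centres. They agree only at $g_1$, so $T_2p\ne T_4p$.

Finally, on a forward edge,
$$T_uT_v^{-1}=T_uL_{uv}^{-1}T_u^{-1}.$$
This matrix equals $(1-\lambda a_{uv})^{-1}=1+\lambda\tilde a_{uv}$ on the line $T_ug_u$, and equals $1$ on the line $T_ug_v=T_vg_v$. By (2), it is the edge matrix of $Tg$ for the parameter $-\lambda$. ∎

**Proof of (a), (b) and (c).** The frame $\tau$ exists by Lemma 1, and $T$ is the normalized frame of the net $n=J^{-1}g=g\mathbf j$ in $\Sigma$. By Lemma 1, each $T_u$ preserves $\Sigma$ and $S^3$. So $Tn=(\tau g)\mathbf j$ lies in $\Sigma$, and $f=Tp$ lies in $S^3\setminus\Sigma$.

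By Lemma 2, $Tn$ and $f$ are isothermic, and $T^{-1}$ is a frame of $Tn$. Since $T^{-1}f=p$ is constant, $f$ is a Darboux transform of $Tn$. This proves (a).

By Lemma 2 again, $\tau^{-1}$ is the normalized $(-\lambda)$-frame of $\tau g$. Applying (a) to $(\tau g,-\lambda,\tau^{-1})$ gives (b) and the first sentence of (c).

Conversely, let $F$ be horospherical, and write its hyperbolic Gauss map as $g\mathbf j$. By definition $TF$ is constant for some frame $T$ of $g\mathbf j$, which we may normalize. The constant is then $p=F_{(0,0)}\in S^3\setminus\Sigma$. So $F=T^{-1}p$ arises from (b), and hence also from (a). ∎

## 4. The minimal cousin

**Lemma 3.** *Let $g$ be a finite isothermic net with Christoffel transform $h$ and $\lambda$-frame $T$. Then $T\infty$ is a Calapso transform of $h$ with parameter $\lambda$.*

*Proof.* Put $G_u=|\infty\rangle\langle\infty|+\lambda|g_u\rangle\langle h_u|$. This is an invertible matrix, acting by $y\mapsto g_u+\lambda^{-1}(y-h_u)^{-1}$. For every neighbour $v$ of $u$, (3) gives
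$$G_u|h_u\rangle=|\infty\rangle,\qquad G_u|h_v\rangle=L_{uv}|\infty\rangle.$$
Let $S=TG$. On a forward edge,
$$S_v|h_v\rangle=T_uL_{uv}|\infty\rangle=S_u|h_v\rangle,\qquad
S_v|h_u\rangle=T_uL_{uv}L_{vu}|\infty\rangle=(1-\lambda a_{uv})\,S_u|h_u\rangle.$$
By (2), $S$ is a $\lambda$-frame of $h$. Moreover $Sh=T\infty$. ∎

**Proof of (d).** The Möbius transformation $R(y)=\mathbf i(\mathbf i+y)(\mathbf i-y)^{-1}$ sends $\mathbf i$ to $\infty$. It maps $\Sigma$ onto the unit sphere of $\operatorname{Im}\mathbb H$, since
$$R(z\mathbf j)=\frac{(1-|z|^2)\,\mathbf i-2z\mathbf j}{1+|z|^2}.$$
So the Christoffel transform $x$ of $N=R(g\mathbf j)$ is a minimal net, and every minimal net is obtained from some $g$ in this way.

Now $TR^{-1}$ is a $\lambda$-frame of $N$. By Lemma 3, $TR^{-1}\infty=T\mathbf i$ is a Calapso transform of $x$ with parameter $\lambda$. All such transforms are Möbius equivalent, so by (a) they are all horospherical up to a Möbius transformation.

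Conversely, by (c) every horospherical net has the form $Tp$, where $p=t\mathbf i+z\mathbf j$ with $t\in\mathbb R\setminus\{0\}$ and $z\in\mathbb C$. The similarity $y\mapsto(y-z\mathbf j)/t$ preserves $S^3$ and $\Sigma$, and reduces us to the case $p=\mathbf i$ just treated. ∎

This completes the proof of the Theorem.

## 5. Supplement: the permutability theorems

Nothing in this section is needed above. It shows that the permutability theorems of [1, §3] follow from the same three lemmas. Write $C$, $T^\lambda$ and $D_\lambda$ for the three transformations. Let $g$ be any isothermic net, with $\lambda$-frame $T$. Parameters are assumed admissible, and nets are assumed finite when $C$ is applied.

**1. Darboux transforms are isothermic.** Let $\hat g=T^{-1}p$ be a net. Then $\hat g_u=L_{uv}\hat g_v\ne\hat g_v$, so $\hat g_u$ is neither of the fixed points $g_u,g_v$ of $L_{uv}$. Hence $p$ is not a value of $Tg$. Lemma 2, applied to $(Tg,T^{-1})$, shows that $\hat g$ is isothermic with the labels of $g$.

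**2. $T^\mu T^\lambda=T^{\lambda+\mu}$.** Let $T'$ be a $(\lambda+\mu)$-frame of $g$, and put $S=T'T^{-1}$. Then $S_u^{-1}S_v=T_uL'_{uv}L_{uv}^{-1}T_u^{-1}$ on forward edges. This equals $1-\mu\tilde a_{uv}$ on $T_ug_u$ and $1$ on $T_vg_v$. So $S$ is a $\mu$-frame of $Tg$.

**3. $T^\lambda C=D_{-\lambda}T^\lambda$ and $CT^\lambda=T^\lambda D_\lambda$.** The net $T\infty$ is a $T^\lambda$-transform of $h$ by Lemma 3, and a $D_{-\lambda}$-transform of $Tg$ by Lemma 2. For the second relation, choose $T$ with $T\hat g=\infty$. By Lemma 3, $\hat g=T^{-1}\infty$ is a $T^{-\lambda}$-transform of $C(Tg)$. Inverting the frame by Lemma 2 shows that $C(Tg)$ is a $T^\lambda$-transform of $\hat g$.

**4. Relations with a Darboux pair.** Evaluating (1) in the chart $g_u=\infty$, $g_v=0$ shows that $\hat g_u=L_{uv}\hat g_v$ is equivalent to
$$[g_u,g_v,\hat g_v,\hat g_u]=\lambda a_{uv}.$$
So a $D_\lambda$-pair is an isothermic net on $\mathbb Z^2\times\{0,1\}$ whose vertical edges have label $1/\lambda$, a viewpoint taken from [12]. Lemmas 1 and 2 hold on this domain with the same proofs.

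* The Christoffel transform keeps the labels. Hence $CD_\lambda=D_\lambda C$.
* For $\mu\ne\lambda$, the transformation $T^\mu$ changes the vertical label to $1/(\lambda-\mu)$. Hence $T^\mu D_\lambda=D_{\lambda-\mu}T^\mu$.
* Let $\check g=S^{-1}q$ be a $D_\mu$-transform of $g$, with $\mu\ne\lambda$ and $\check g_u\ne\hat g_u$ for all $u$. Extend the frame $S$ to both layers. Since $S_{u,1}\hat g_u=S_{u,0}\hat g_u\ne q$, Lemma 2 applies as in item 1. The upper layer of $S^{-1}q$ is therefore both a $D_\mu$-transform of $\hat g$ and a $D_\lambda$-transform of $\check g$. Hence $D_\mu D_\lambda=D_\lambda D_\mu$.

**5. The combined scheme [1, Fig. 2].** Let $(h,\hat h)$ be the Christoffel transform of the pair $(g,\hat g)$. On vertical edges, $\hat h-h=\lambda^{-1}(\hat g-g)^{-1}$, which says that $G\hat h=\hat g$. So we may choose $T$ with $T\hat g=TG\hat h=\infty$. By item 3, the $T^\lambda$-transforms of $\hat g$ and $\hat h$ are the Christoffel transforms of the $D_{-\lambda}$-pair $(Tg,\,TGh)$.
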